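\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{lemma}{Lemma}
\renewcommand{\thelemma}{A.\arabic{lemma}}
\newtheorem{rem}{Remark}
\newcommand{\RS}{R_{\mathrm{MS}}}
\newcommand{\RA}{R_{\mathrm{MA}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{center}
{\Large\bf From Nested Models to All Subsets: The Sharp Range of the Comparison between Model Selection and Model Averaging}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\small ABSTRACT}
\noindent
For nested linear models, Xu and Zhang (2022) proved that oracle model averaging (MA) can at best halve the risk of oracle model selection (MS), and they left the non-nested case open. We extend their theorem to families of models closed under union and intersection, including the family of all subsets of $p$ predictors. The design is required to satisfy a restricted isometry condition, which is no restriction for nested models. The coefficients need not be ordered, the errors may be heteroscedastic and autocorrelated, and $p$ may exceed the sample size $n$. For Gaussian designs the result is sharp. Under a bounded signal-to-noise ratio and $\log p=o(n^{1/3})$, the largest ratio of the all-subset MS and MA oracle risks tends to 2 if and only if $p=o(n)$, is bounded if and only if $p=O(n)$, and has exact order $\log(p/n)$ when $p/n\to\infty$. We also find its dependence on a growing signal-to-noise ratio. For $p=o(n)$ we give a necessary and sufficient condition for a substantial gain.

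\medskip\noindent
{\it Some key words:} Model averaging, model selection, non-nested models, restricted isometry, risk comparison.

\section{Introduction}

Model selection (MS) estimates a regression mean from one of several candidate models, chosen for instance by AIC (Akaike, 1973) or $C_p$ (Mallows, 1973). Model averaging (MA) uses a convex combination of the candidate fits (Hansen, 2007; Wan et al., 2010). Each approach is usually judged against its own oracle. Choosing between them requires a comparison of the two oracles.

Peng and Yang (2022) made this comparison for nested orthonormal series. Xu and Zhang (2022) allowed general nested designs and dependent errors. Assuming that the predictors are ordered by importance, they showed that the oracle MA risk is at least half of the oracle MS risk. They also gave decay conditions under which the gain is substantial or negligible. For homoscedastic nested models, G.~Cui and Yang (2026) obtained necessary and sufficient conditions under any ordering, using a representation of the MA oracle due to Peng (2023).

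Less is known without nesting. For exactly orthogonal predictors, the all-subset problem splits into coordinates, and the factor two is classical (Donoho and Johnstone, 1994); see also Peng et al.\ (2023) and Peng (2025). B.~Cui and Yang (2026) studied general non-nested families and showed that MA can improve the order of the risk. Their characterization is stated in terms of a sequence of oracle reoptimizations, under assumptions on that sequence. To our knowledge, the size of the all-subset gain has not been determined even for independent normal predictors, the standard design of simulation studies in this area. Our contributions are as follows.
\begin{description}
\item[(i)] For families closed under union and intersection, we bound the ratio of the oracle risks in terms of one index of the design and the signal size. The bound is nonasymptotic and permits $p>n$.
\item[(ii)] When the index and the isometry constant vanish, we recover the factor two and characterize when the gain is substantial. This contains Theorem 1 of Xu and Zhang (2022), with all its assumptions removed. It also identifies an asymptotically optimal ordering of the predictors, which is another of their open questions.
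\item[(iii)] For Gaussian designs we prove matching lower bounds. The factor two holds exactly in the range $p=o(n)$, and MA can improve the order of the risk exactly when $p/n$ is unbounded.
\end{description}

Section 2 describes the setting. Section 3 compares the oracles for a fixed design, and Section 4 treats Gaussian designs. Section 5 gives two examples and Section 6 concludes. All proofs are in the Appendix.

\section{Model Setting and Questions}

Let $y=\mu+\varepsilon\in\mathbb R^n$, where $\mu\ne0$, $E\varepsilon=0$ and $\mathrm{Cov}(\varepsilon)=\Omega$ is positive definite. The design $X$ is an $n\times p$ matrix, and $\mu$ need not lie in its column space. For $S\subset\{1,\ldots,p\}$, let $P_S$ be the orthogonal projection onto the span of the columns indexed by $S$, with $P_\emptyset=0$.

Let $\M$ be a family of such sets and let $w=(w_S)_{S\in\M}$ be a probability vector. Put $P(w)=\sum_Sw_SP_S$. The risk of the estimator $P(w)y$ is
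\[
R(w)=B(w)+V(w),\qquad B(w)=\|\mu-P(w)\mu\|^2,\qquad V(w)=\tr\{P(w)^2\Omega\}.
\]
We write $R(S)$, $B(S)$ and $V(S)$ when all the weight is on $S$. The oracle risks and their difference are
\[
\RS=\min_{S\in\M}R(S),\qquad \RA=\min_wR(w),\qquad \Delta_n=\RS-\RA .
\]
If $X$ is random, all risks are conditional on $X$. We study the first two questions of Xu and Zhang (2022) in this wider setting.
\begin{itemize}
\item[Q1.] How large can $\RS/\RA$ be, and when is it unbounded?
\item[Q2.] For which mean vectors is $\Delta_n$ of the same order as $\RS$, and for which is it negligible?
\end{itemize}

Everything may depend on $n$, and limits are taken as $n\to\infty$. We write $a_n\lesssim b_n$ for $a_n=O(b_n)$, $a_n\asymp b_n$ if also $b_n\lesssim a_n$, and $a_n\sim b_n$ for $a_n/b_n\to1$. The relation $a_n\asymp_pb_n$ means that $a_n/b_n$ and $b_n/a_n$ are both $O_p(1)$. The spectral and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$.

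\section{Comparisons of MS and MA Procedures}

\subsection{An Index of the Design and the Signal}

We use three assumptions. The constants $0<c_1\le c_2<\infty$ are fixed, whereas $L\ge1$ may grow with $n$.
\begin{description}
\item[Assumption 1.] $\|\mu\|^2\le c_1Ln$.
\item[Assumption 2.] The eigenvalues of $\Omega$ lie in $[c_1,c_2]$.
\item[Assumption 3.] If $S,S'\in\M$, then $S\cup S'\in\M$ and $S\cap S'\in\M$.
\end{description}
For bounded $L$, Assumptions 1--2 are the first two assumptions of Xu and Zhang (2022). Assumption 3 covers nested models, all subsets, all unions of given groups, and models obeying a hierarchy of effects. It cannot simply be dropped. If the candidates are $p$ orthogonal single predictors, $\Omega=I$ and $\mu\to0$, then $\RS/\RA\to p$.

Let $G=X^\top X/n$. The next condition is a restricted isometry property in the sense of Cand\`es and Tao (2005).
\begin{description}
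\item[Condition D$(m,\rho)$.] We have $0\le\rho\le1/2$, the integer $m$ satisfies $m=p$ or $2\le m<p$, and
\[
\|G_{SS}-I\|\le\rho\,(|S|/m)^{1/3}\qquad\text{whenever }1\le|S|\le m .
\]
\end{description}
Under this condition, define
\begin{equation}\label{eq:eta}
\eta=\begin{cases}\rho^2\sqrt{Ln/p},&m=p,\\ \sqrt L\,n/m,&m<p.\end{cases}
\end{equation}

\begin{rem}\label{rem:nested}
The risks depend on $X$ only through the candidate spaces, so $X$ may be replaced by any matrix that generates the same spaces. For nested models of full rank, Gram--Schmidt orthogonalization gives $G=I$. Hence every nested problem satisfies Condition D$(p,0)$ and has $\eta=0$.
\end{rem}

\subsection{A Comparison of Oracle Optimal MS and MA}

\begin{theorem}[\textbf{Answer to Question Q1}]\label{thm:upper}
Suppose that Assumptions 1--3 and Condition D$(m,\rho)$ hold. There is an absolute constant $C$ such that, for every $n$ and $p$,
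\[
\RS\le C\,\frac{c_2}{c_1}\,(1+\eta)\,\RA .
\]
\end{theorem}

The term $\eta$ measures an effect that is absent for nested models. A model with a small weight adds little variance to an average. If it omits a very strong predictor, however, its omitted-variable bias is large. Many such models can together offset the bias caused by leaving out weak predictors. The main step of the proof shows that this offset has squared norm $O(\eta\RA)$.

For Q2, we give unequal weights to the squared bias and the variance. Define
\[
\varphi(u)=\min_{S\in\M}\{(1-u)B(S)+uV(S)\},\qquad D_n(u)=\RS-\varphi(u)-\varphi(1-u).
\]
The function $\varphi$ is concave and $\RS=2\varphi(1/2)$, so $D_n(u)\ge0$. Both functions involve single models only.

\begin{theorem}[\textbf{Answer to Question Q2}]\label{thm:two}
Suppose that Assumption 3 holds.
\begin{itemize}
\item[(i)] If $G=I$, then for every $n$, $\mu$ and $\Omega$,
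\[
\RA=2\int_0^1\varphi(u)\,du\ \ge\ \tfrac12\RS .
\]
\item[(ii)] If Assumptions 1--2 and Condition D$(p,\rho)$ hold with $\rho\to0$ and $\eta\to0$, then
\[
\RA\sim2\int_0^1\varphi(u)\,du,\qquad \RA\ge\{\tfrac12-o(1)\}\RS ,
\]
uniformly in $\mu$ and $\M$.
\item[(iii)] In either case, $\Delta_n=o(\RS)$ if and only if $D_n(u)=o(\RS)$ for every fixed $u\in(0,1/2)$. Also, $\Delta_n\asymp\RS$ if and only if $D_n(u)\asymp\RS$ for some fixed $u\in(0,1/2)$.
\end{itemize}
\end{theorem}

By Remark \ref{rem:nested}, part (i) gives Theorem 1 of Xu and Zhang (2022) for all nested problems, and part (iii) replaces the sufficient conditions of their Theorems 3--4 by exact ones. For homoscedastic nested models, (iii) is another form of the criterion of G.~Cui and Yang (2026). The proof of (i) adapts a standard level-set argument from submodular optimization (Bach, 2013). The substance of the theorem is (ii).

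\begin{corollary}\label{cor:order}
Let $\M$ contain all subsets, and suppose that the conditions of Theorem \ref{thm:two}(ii) hold. Put $\beta=(X^\top X)^{-1}X^\top\mu$, $b_0=\|\mu-X\beta\|^2$, $Z=X(X^\top X)^{-1/2}$ and $\sigma_j^2=(Z^\top\Omega Z)_{jj}$. Then
\[
\RS\sim b_0+\sum_{j=1}^p\min(n\beta_j^2,\sigma_j^2),\qquad
\RA\sim b_0+\sum_{j=1}^p\frac{n\beta_j^2\sigma_j^2}{n\beta_j^2+\sigma_j^2}.
\]
The same relations hold for the nested family that starts from the empty model and adds predictors in decreasing order of $\beta_j^2/\sigma_j^2$. This ordering is therefore asymptotically optimal.
\end{corollary}

For exactly orthogonal predictors and homoscedastic errors, the equivalence of ordered nested averaging and all-subset averaging was shown by Peng et al.\ (2023).

\section{Comparisons under Gaussian Designs}

In this section the entries of $X$ are independent $N(0,1)$ and $p\to\infty$. Put
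\[
\Lambda=\log(e+p/n),\qquad \psi(x)=\min\{\sqrt x,\ \log(e+x)\}.
\]

\begin{lem}\label{lem:rip}
Suppose that $\Lambda=o(n)$. There is an absolute constant $c_0>0$ such that, with probability tending to one, Condition D$(p,42\sqrt{p/n})$ holds if $p\le c_0n$, and Condition D$(\lfloor c_0n/\Lambda\rfloor,1/2)$ holds if $p>c_0n$. In both cases $\eta\asymp\sqrt L\,\psi(p/n)$.
\end{lem}

Thus Theorem \ref{thm:two}(ii) applies whenever $Lp=o(n)$. To show that our bounds cannot be improved, take $\Omega=I$, let $\M$ contain all subsets, and define
\[
\Psi_n(L)=\sup\{\RS/\RA:\ 0<\|\mu\|^2\le Ln\}.
\]
The supremum is taken after $X$ is drawn.

\begin{theorem}[\textbf{Sharp Answer to Question Q1}]\label{thm:sharp}
Suppose that $1\le L\le\min(p,n/\Lambda^3)$.
\begin{itemize}
\item[(i)] $\Psi_n(L)\asymp_p1+\sqrt L\,\psi(p/n)$.
\item[(ii)] If $Lp/n\to0$, then $\Psi_n(L)\to2$ in probability.
\item[(iii)] If $p\asymp n$, there is $c>0$ such that $\Pr\{\Psi_n(L)\ge2+c\}\to1$.
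\end{itemize}
\end{theorem}

Passing to subsequences gives the following consequence.

\begin{corollary}\label{cor:range}
Let $L\ge1$ be fixed and $\log p=o(n^{1/3})$. Then $\Psi_n(L)\to2$ in probability if and only if $p=o(n)$, and $\Psi_n(L)=O_p(1)$ if and only if $p=O(n)$. If $p/n\to\infty$, then $\Psi_n(L)\asymp_p\log(p/n)$.
\end{corollary}

\section{Two Examples}

In both examples $\Omega=I$ and $\M$ contains all subsets.

\medskip\noindent
\textbf{Example 5.1 (Decaying coefficients).} Let $X$ be as in Section 4, with $p=o(n)$ and $\mu=X\beta$. Suppose first that $\beta_j=j^{-\alpha}$, where $\alpha>1/2$ and $p/n^{1/(2\alpha)}\to\infty$. The sums in Corollary \ref{cor:order} are Riemann sums, and
\[
\frac{\RA}{\RS}\xrightarrow{p}
\frac{\int_0^\infty(1+x^{2\alpha})^{-1}dx}{\int_0^\infty\min(1,x^{-2\alpha})\,dx}
=\frac{(2\alpha-1)\pi}{4\alpha^2\sin\{\pi/(2\alpha)\}}.
\]
If instead $\beta_j=e^{-cj}$ with $c>0$, the two sums diverge and differ by $O(1)$, so the ratio tends to one. The slow and fast regimes known for nested models thus persist for all $2^p$ models.

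\medskip\noindent
\textbf{Example 5.2 (Asymptotic orthonormality is not enough).} There are designs with $p\asymp\sqrt n$ and $\|G-I\|=1/\log n$, and means with $\|\mu\|^2=O(n)$, for which
\[
\RA\lesssim n^{1/4},\qquad \RS\gtrsim n^{1/2}/(\log n)^2 .
\]
The construction is in Appendix A.5. So Condition D cannot be replaced by a condition on the extreme eigenvalues of $G$, even when they converge to one faster than some power of $1/\log n$ as here.

\section{Conclusion}

The nested comparison of Xu and Zhang (2022) remains valid for all subsets of $o(n)$ independent normal predictors under a bounded signal-to-noise ratio. The constant two fails when $p\asymp n$, and the two oracle risks can have different orders once $p/n\to\infty$.

Two points are not settled here. We have not identified the limit of $\Psi_n(L)$ when $p/n$ tends to a positive constant. Nor do we have matching bounds when $L>\min(p,n/\Lambda^3)$. Our results also concern oracles only. Estimating all-subset weights has a further cost even for orthogonal designs (Peng, 2025).

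\renewcommand{\theequation}{A.\arabic{equation}}
\renewcommand{\thesubsection}{A.\arabic{subsection}}
\setcounter{equation}{0}
\setcounter{subsection}{0}
\section*{Appendix}

From now on $X$ is divided by $\sqrt n$. Its columns are $x_j$, and $G=X^\top X=I+F$. We rescale $y$ so that $c_1=1$, and write $\omega=c_2$. The letter $C$ and the $O(\cdot)$ terms stand for absolute constants unless stated otherwise. An $O(\cdot)$ term added to a vector is a vector with that norm.

\subsection{Proof of Lemma \ref{lem:rip}}

We use Theorem II.13 of Davidson and Szarek (2001). If $H$ is an $n\times s$ standard Gaussian matrix with $s\le n$, then with probability at least $1-2e^{-t^2/2}$ all singular values of $H$ are within $\sqrt s+t$ of $\sqrt n$.

Put $f(s)=s\log(ep/s)/n$, which is increasing on $(0,p]$. Take $t^2=6nf(s)$ and apply a union bound over the at most $e^{nf(s)}$ sets of size $s$. Since $2nf(s)\ge s+\log(ep)$, the total failure probability tends to zero. Outside the failure event,
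\begin{equation}\label{eq:rip}
\|F_{SS}\|\le24\sqrt{f(|S|)}\qquad\text{whenever }f(|S|)\le1 .
\end{equation}
As $1+\log x\le3x^{1/3}$ for $x\ge1$, we have $f(s)\le3(s/m)^{2/3}f(m)$ for $s\le m\le p$. Now $f(p)=p/n$. If $p>c_0n$, then $f(c_0n/\Lambda)\le c_0\{3+\log(1/c_0)\}$. The lemma follows for small $c_0$. \qed

\subsection{Proof of Theorem \ref{thm:upper}}

Fix $w$, and put $A=P(w)$, $r=R(w)$ and $d=\min(n,p)$. Let $E_w$ denote expectation over a random model $S$ with law $w$. Define
\[
\gamma_j=\sum_{S\ni j}w_S,\qquad S_u=\{j:\gamma_j>u\},\quad0<u<1 .
\]
These threshold models generalize the median probability model of Barbieri and Berger (2004). The set $S_u$ is the union of the sets $\bigcap_{S\in\mathcal A}S$ over all subfamilies $\mathcal A$ of weight greater than $u$. Hence $S_u\in\M$.

Any $m$ columns are linearly independent, so $m\le d$. Since $B(w)\le r$ and $\tr A^2\le r$,
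\begin{align}
E_wB(S)&=\mu^\top(I-A)\mu\le\sqrt{Lnr},\label{eq:f1}\\
E_w\min(|S|,m)&\le\tr A\le\sqrt{dr},\label{eq:f2}\\
\min(|S_u|,m)&\le r/u^2.\label{eq:f3}
\end{align}
To see \eqref{eq:f3}, let $K\subset S_u$ with $|K|\le m$. Then $u|K|\le E_w|S\cap K|\le\tr(P_KA)\le\sqrt{|K|r}$.

For $T\in\M$, let $w^T$ be the law of $S\cup T$. The key lemma says that forcing a threshold model into every candidate increases the bias only a little.

\begin{lemma}\label{lem:leak}
Let $0<\tau<1$ and $T=S_\tau$. If $m=p$ or $|T|\le m/2$, then
\[
\sqrt{B(w^T)}\le\sqrt{B(w)}+C\sqrt{\eta r/\tau}.
\]
\end{lemma}

\begin{proof}
Put $\xi_S=(P_{S\cup T}-P_S)\mu$. The vector $\mu-P(w^T)\mu$ equals $(\mu-A\mu)-E_w\xi_S$ and is orthogonal to the columns in $T$. So it suffices to prove
\begin{equation}\label{eq:goal}
(E_w\ip v{\xi_S})^2\le C\eta r/\tau
\end{equation}
for every unit vector $v$ orthogonal to those columns.

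Let $h=X^\top v$. Then $h_T=0$, and $\|h_K\|^2\le3/2$ whenever $|K|\le m$. If $m=p$, let $J=T^c$. If $m<p$, let $J$ consist of the $\lfloor m/2\rfloor$ indices outside $T$ with the largest $|h_k|$. In both cases
\begin{equation}\label{eq:h}
|J\cup T|\le m,\qquad\|h_J\|^2\le3/2,\qquad h_k^2\le5/m\quad(k\notin J).
\end{equation}

Call $S$ regular if $|S\cup T|\le m$. When $m=p$, every $S$ is regular. When $m<p$, an irregular $S$ has $|S|>m/2$, so by \eqref{eq:f2} the irregular models have total weight at most $2\sqrt{nr}/m$. Also $\|\xi_S\|^2\le B(S)$. By Cauchy--Schwarz and \eqref{eq:f1}, the square of their contribution to $E_w\ip v{\xi_S}$ is at most $2\sqrt L\,nr/m=2\eta r$.

For regular $S$, write $\xi_S=(I-P_S)Xc_S$ with $c_S$ supported on $T\setminus S$. The eigenvalues of $G_{S\cup T,S\cup T}$ are at least $1/2$, so $\|c_S\|^2\le2B(S)$. Put $c_S=0$ for irregular $S$. Then
\begin{equation}\label{eq:c}
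E_w\|c_S\|^2\le2\sqrt{Lnr}.
\end{equation}
For regular $S$ we have $\ip v{Xc_S}=0$, and therefore $-\ip v{\xi_S}=h_S^\top G_{SS}^{-1}(Fc_S)_S=I_1+I_2+I_3$, where
\[
I_1=h_S^\top(G_{SS}^{-1}-I)(Fc_S)_S,\quad
I_2=\sum_{k\in S\setminus J}h_k(Fc_S)_k,\quad
I_3=\sum_{k\in S\cap J}h_k(Fc_S)_k .
\]
Set these terms to zero for irregular $S$.

Condition D gives $I_1^2\le C\rho^4(|S\cup T|/m)\|c_S\|^2$. By \eqref{eq:f3}, $|T|\le\min(r/\tau^2,d)\le\sqrt{dr}/\tau$. Hence Cauchy--Schwarz, \eqref{eq:f2} and \eqref{eq:c} yield
\[
(E_wI_1)^2\le C\rho^4\frac{\sqrt{dr}}{\tau m}\sqrt{Lnr}\le C\eta r/\tau .
\]

The term $I_2$ vanishes if $m=p$. Otherwise $I_2^2\le5(|S|/m)\|c_S\|^2$ by \eqref{eq:h}, and the same argument gives $(E_wI_2)^2\le C\eta r$.

For $I_3$, apply Cauchy--Schwarz first in $k$ and then in $S$. Since $\gamma_k\le\tau$ on $J$,
\[
(E_wI_3)^2\le\frac32\sum_{k\in J}\gamma_kE_w(Fc_S)_k^2
=\frac32\int_0^\tau E_w\|(Fc_S)_{J\cap S_u}\|^2\,du .
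\]
For $u<\tau$, the set $(J\cap S_u)\cup T$ lies in $S_u$ and has at most $m$ elements. By \eqref{eq:f3} its size is at most $\min(m,r/u^2)$. Condition D and \eqref{eq:c} now give
\[
(E_wI_3)^2\le3\rho^2\sqrt{Lnr}\int_0^\infty\min\Bigl(1,\frac r{mu^2}\Bigr)^{2/3}du
=12\rho^2\sqrt{Ln/m}\;r\le12\eta r .
\]
This proves \eqref{eq:goal}.
\end{proof}

We now prove the theorem. Suppose first that $m<p$ and $\sqrt{nr}>m/48$. By \eqref{eq:f1} and \eqref{eq:f2},
\[
\RS\le E_wR(S)\le\sqrt{Lnr}+\omega\sqrt{nr}\le96\,\omega\eta r .
\]

In the remaining cases, take $\tau=1/12$ and $T=S_\tau$. By \eqref{eq:f3}, $|T|\le144r$, and $|T|\le m/16$ if $m<p$. Thus Lemma \ref{lem:leak} applies. Let $\nu=(I-P_T)\mu$. If $\nu\neq0$, put $v=\nu/\|\nu\|$ and use the notation of the preceding proof. For regular $S$ we have $\|P_{S\cup T}v\|^2\le2\|h_S\|^2$. By \eqref{eq:h}, \eqref{eq:f2} and the bound on the weight of the irregular models,
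\[
E_w\|P_{S\cup T}v\|^2\le3\tau+\one\{m<p\}\frac{12\sqrt{nr}}m\le\frac12 .
\]
Consequently,
\[
\sqrt{B(w^T)}\ge\ip v{\mu-P(w^T)\mu}=\|\nu\|\bigl(1-E_w\|P_{S\cup T}v\|^2\bigr)\ge\|\nu\|/2 .
\]
Lemma \ref{lem:leak} gives $\|\nu\|^2\le C(1+\eta)r$. Hence $\RS\le R(T)\le C(1+\eta)r+144\,\omega r$. Minimizing over $w$ completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:two} and Corollary \ref{cor:order}}

Write $\mu=X\theta+\mu_\perp$ with $X^\top\mu_\perp=0$, and let $b_0=\|\mu_\perp\|^2$.

\underline{Part (i).} Here $\sigma_j^2=x_j^\top\Omega x_j>0$, and
\begin{equation}\label{eq:orth}
B(w)=b_0+\sum_j(1-\gamma_j)^2\theta_j^2,\qquad V(w)=\sum_j\gamma_j^2\sigma_j^2 .
\end{equation}
Integrating coordinate by coordinate,
\begin{equation}\label{eq:layer}
R(w)=2\int_0^1\{(1-u)B(S_u)+uV(S_u)\}\,du\ge2\int_0^1\varphi(u)\,du .
\end{equation}

For the converse, let $S(u)$ be the first minimizer in the definition of $\varphi(u)$, in a fixed enumeration of $\M$. Let $u<u'$. Compare $S(u)$ with $S(u)\cup S(u')$, and $S(u')$ with $S(u)\cap S(u')$. This shows that
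\[
\sum_{j\in S(u')\setminus S(u)}\{t\sigma_j^2-(1-t)\theta_j^2\}
\]
is nonnegative at $t=u$ and nonpositive at $t=u'$. Each summand is strictly increasing in $t$, so $S(u')\subset S(u)$. Let $w$ be the law of $S(U)$ with $U$ uniform on $(0,1)$. Then $S_u=S(u)$ for almost every $u$, and equality holds in \eqref{eq:layer}.

Finally, for any design, $\varphi(u)\ge\min(u,1-u)\RS$. Hence $2\int_0^1\varphi\ge\RS/2$.

\underline{Part (ii).} Let $Z=XG^{-1/2}$. A superscript $0$ refers to the problem with orthonormal design $Z$, mean $Z\theta+\mu_\perp$, and the same $\M$ and $\Omega$. Put $\Gamma=\mathrm{diag}(\gamma_j)$.

We first compare variances. We have $P(w)=ZG^{1/2}MG^{1/2}Z^\top$, where $M=E_wG_{SS}^{-1}$ and the inverses are padded with zeros. Since $-2\rho\Gamma\preceq M-\Gamma\preceq2\rho\Gamma$, we can write $M-\Gamma=\Gamma^{1/2}H\Gamma^{1/2}$ with $H$ symmetric and $\|H\|\le2\rho$. Then
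\[
\|M-\Gamma\|_F^2=\sum_{j,k}\gamma_j\gamma_kH_{jk}^2\le\sum_{j,k}\gamma_j^2H_{jk}^2\le4\rho^2\|\Gamma\|_F^2 .
\]
As $\|G^{1/2}-I\|\le\rho$, it follows that $\|P(w)-Z\Gamma Z^\top\|_F\le C\rho\|\Gamma\|_F$. By Assumption 2,
\begin{equation}\label{eq:var}
V(w)=\{1+o(1)\}V^0(w)\qquad\text{uniformly in }w .
\end{equation}

Next we compare biases. The matrix $Q_S=X^\top(I-P_S)X$ vanishes outside $S^c\times S^c$. On that block it is a Schur complement of $G$, with eigenvalues in $[1-\rho,1+\rho]$. With $Q=E_wQ_S$,
\[
B(w)=b_0+(Q\theta)^\top G^{-1}Q\theta,\qquad
\|Q\theta-(I-\Gamma)\theta\|\le\rho E_w\|\theta_{S^c}\|\le\rho\|(I-\Gamma)^{1/2}\theta\| .
\]
Fix $t\in(0,1/2)$. If every $\gamma_j$ lies in $[0,1-t]\cup\{1\}$, the last bound is at most $\rho t^{-1/2}\|(I-\Gamma)\theta\|$. Uniformly over such $w$,
\begin{equation}\label{eq:bias}
B(w)=\{1+o(1)\}B^0(w).
\end{equation}
This applies to single models, so $\varphi/\varphi^0\to1$ uniformly on $(0,1)$ and $\RS\sim\RS^0$.

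For arbitrary $w$, let $T=S_{1-t}$. Then \eqref{eq:bias} applies to $w^T$. By \eqref{eq:orth},
\[
B^0(w^T)\le B^0(w),\qquad V^0(w^T)\le(1-t)^{-2}V^0(w).
\]
Taking $w$ optimal for the orthonormal problem gives $\RA\le R(w^T)\le\{1+o(1)\}(1-t)^{-2}\RA^0$.

Now take $w$ optimal for the original problem. Since $\eta\to0$, Lemma \ref{lem:leak} gives $B(w^T)\le B(w)+o(\RA)$. With \eqref{eq:var} and \eqref{eq:bias}, this yields $\RA^0\le R^0(w^T)\le\{1+o(1)\}(1-t)^{-2}\RA$.

Letting $t\downarrow0$, we obtain $\RA\sim\RA^0=2\int_0^1\varphi^0\sim2\int_0^1\varphi$. All the error terms depend only on $\rho$, $\eta$, $\omega$ and $t$.

\underline{Part (iii).} By (i) and (ii), $\Delta_n=2\int_0^{1/2}D_n(u)\,du+o(\RS)$. Concavity of $\varphi$ shows that $D_n$ is nonincreasing on $(0,1/2)$, and $0\le D_n\le\RS$. Therefore, for each $u\in(0,1/2)$,
\[
2uD_n(u)\le2\int_0^{1/2}D_n\le2u\RS+D_n(u).
\]
Both equivalences follow.

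\underline{Corollary \ref{cor:order}.} We showed that $\RS\sim\RS^0$ and $\RA\sim\RA^0$ for every family satisfying Assumption 3. Here $\theta=\sqrt n\beta$. In the orthonormal problem, the best model keeps the indices with $\theta_j^2>\sigma_j^2$, and the best inclusion probabilities are $\gamma_j=\theta_j^2/(\theta_j^2+\sigma_j^2)$. Both are available in the stated nested family. \qed

\subsection{Proof of Theorem \ref{thm:sharp}}

The upper bounds in (i) and (ii) follow from Lemma \ref{lem:rip} and Theorems \ref{thm:upper}--\ref{thm:two}. For the lower bound in (ii), take $\mu=x_1/\|x_1\|$. Then $\RS=1$, while equal weights on $\emptyset$ and $\{1\}$ give risk $1/2$.

The lower bound in (i) uses the following construction.

\begin{lemma}\label{lem:con}
Let $\Omega=I$, let $\M$ contain all subsets, and let $T=\{1,\ldots,N\}$ satisfy $\|F_{TT}\|\le1/2$. For $j\in T$, let $\Pi_j$ be an average of projections $P_S$ with $S\cap T=T\setminus\{j\}$. Put $g=(I-P_T)\sum_{j\in T}\Pi_jx_j$. If $0<N\delta\le1/2$, there is $\mu\ne0$ such that $\nu=(I-P_T)\mu$ satisfies $\|\nu-g\|\le2N\delta\|g\|$, and
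\[
\|\mu\|^2\le CN/\delta^2,\qquad\RA\le CN+2\delta^2\Bigl\|\sum_j\Pi_j\Bigr\|_F^2 .
\]
\end{lemma}

\begin{proof}
The operator $\delta(I-P_T)\sum_j\Pi_j$ has norm at most $N\delta\le1/2$. So the equation
\[
\nu=g+\delta(I-P_T)\sum_j\Pi_j\nu
\]
has a solution. It is orthogonal to the columns in $T$, and it satisfies $\|\nu\|\le2\|g\|\le CN$ and $\|\nu-g\|\le2N\delta\|g\|$. Put $\mu=\delta^{-1}\sum_{j\in T}x_j+\nu$, and use the average $A=(1-N\delta)P_T+\delta\sum_j\Pi_j$. Since $\Pi_jx_i=x_i$ for $i\in T\setminus\{j\}$,
\[
e:=\mu-A\mu=(1-N\delta)\nu+\sum_j(I-\Pi_j)(x_j+\delta\nu).
\]
The equation for $\nu$ says that $(I-P_T)e=0$. For $i\in T$, we have $|x_i^\top e|=|x_i^\top(I-\Pi_i)(x_i+\delta\nu)|\le C$. Hence $\|e\|^2\le CN$. Finally, $\|A\|_F^2\le2N+2\delta^2\|\sum_j\Pi_j\|_F^2$.
\end{proof}

By a subsequence argument, it suffices to treat three cases. If $p=O(n)$ and $Lp/n=O(1)$, the bound $\Psi_n(L)\ge1$ is enough. In the other two cases, $m$ is as in Lemma \ref{lem:rip} and $c>0$ is a sufficiently small constant. Statements about $X$ hold with probability tending to one.

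\medskip
\underline{Case 1: $p=O(n)$ and $Lp/n\to\infty$.} Put
\[
q=\lfloor c\min(p,n)\rfloor,\qquad N=\lfloor c\sqrt{Ln/q}\rfloor,\qquad\delta=(Nq)^{-1/2}.
\]
Since $L\le p$, we have $p^2/n\to\infty$. It follows that $N\to\infty$, $N/q\to0$, $N\delta\to0$ and $N^2\lesssim n$. For small $c$ we also have $3q\le m$.

Let $W$ be a fixed set of $q$ indices outside $T$. The Davidson--Szarek bound gives $\|F_{T\cup W,T\cup W}\|\le C\sqrt{q/n}$. Let $\Pi_j=P_{S_j}$, where
\[
S_j=(T\setminus\{j\})\cup\{k\in W:F_{kj}>0\}.
\]
Each $\Pi_j$ has rank at most $2q$. So Lemma \ref{lem:con} gives $\RA\le CN$ and $\|\mu\|^2\le CN^2q\le Ln$.

We have $\Pi_jx_j=X_{S_j}G_{S_jS_j}^{-1}F_{S_j,j}=X_{S_j}F_{S_j,j}+O(q/n)$. Hence $\|g\|\le CN\sqrt{q/n}$, and with $a_k=\sum_{j\in T}\max(F_{kj},0)$,
\begin{equation}\label{eq:nu}
\nu=(I-P_T)X_Wa+O\bigl\{(\sqrt{q/n}+N\delta)\,N\sqrt{q/n}\bigr\}.
\end{equation}
Given $X_T$, the $a_k$ are independent and identically distributed. Their mean is at least $N/(4\sqrt n)$ and their second moment is at most $3N^2/(2n)$. By the Paley--Zygmund inequality and the law of large numbers, at least $2c_3q$ of them exceed $N/(8\sqrt n)$, for an absolute constant $c_3\in(0,1/2)$.

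If $|S|\le c_3q$, then $|S\cup T\cup W|\le m$, so
\[
\|(I-P_{S\cup T})X_Wa\|\ge\|a_{W\setminus S}\|/\sqrt2\ge\sqrt{c_3/128}\;N\sqrt{q/n}.
\]
For small $c$, the error in \eqref{eq:nu} is at most half of the last quantity. Therefore $B(S)\ge\|(I-P_{S\cup T})\nu\|^2\gtrsim N^2q/n$. If $|S|>c_3q$, then $V(S)\ge c_3q\gtrsim N^2q/n$. Thus $\Psi_n(L)\gtrsim Nq/n\asymp\sqrt{Lp/n}$.

\medskip
\underline{Case 2: $p/n\to\infty$.} Put
\[
N=\lfloor c\sqrt L\Lambda\rfloor,\qquad\delta=\Lambda/\sqrt{Nn},\qquad s=\lceil n/\Lambda\rceil,\qquad K=\lceil\Lambda\rceil .
\]
Since $L\Lambda^3\le n$, we have $(N\delta)^2\le c$ and $N^2\le n/\Lambda\asymp m$. Draw an extra column $x_0$, independent of $X$ and with the same law as the others. It belongs to no candidate model. Lemma \ref{lem:rip} applies to the enlarged matrix, and we use its value of $m$. Condition on $x_0$ and $X_T$, whose joint Gram matrix has eigenvalues in $[1/2,3/2]$.

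Let $v$ be the unit vector along $(I-P_T)x_0$. For $j\in T$, let $\mathcal E_j$ be the orthogonal complement of the columns in $T\setminus\{j\}$. Write $(I-P_{T\setminus\{j\}})x_j=\lambda_ju_j$, with $\|u_j\|=1$ and $\lambda_j\ge1/\sqrt2$. Then $u_j\perp v$, and $e_j=(u_j+v)/\sqrt2$ is a unit vector in $\mathcal E_j$.

Form $K$ disjoint batches of $\lfloor(p-N)/K\rfloor$ columns outside $T$. In batch $k$, select the $s$ columns with the largest inner products with $e_j$. The projection onto these columns together with those in $T\setminus\{j\}$ is $P_{T\setminus\{j\}}+H_{jk}$, where $H_{jk}$ is a projection of rank $s$ inside $\mathcal E_j$. Set
\[
\Pi_j=P_{T\setminus\{j\}}+K^{-1}\sum_kH_{jk}.
\]
The law of $H_{jk}$ is invariant under orthogonal maps of $\mathcal E_j$ that fix $e_j$. So, on $\mathcal E_j$,
\[
EH_{jk}=\alpha'I+(\alpha-\alpha')e_je_j^\top,\qquad
\alpha=E\|H_{jk}e_j\|^2,\qquad\alpha'=\frac{s-\alpha}{n-N}\to0 .
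\]

We claim that $\alpha\ge1/2-o(1)$. The number of columns in a batch whose inner product with $e_j$ exceeds $\sqrt{\Lambda/n}$ is binomial, with mean at least $ne^{\Lambda/3}$ for large $n$. It therefore exceeds $s$ with probability tending to one. On this event, sum the selected columns and project the sum onto $\mathcal E_j$. The result is $te_j+\zeta$, where $\zeta\perp e_j$ and $t^2\ge s^2\Lambda/n\ge s$. Given the inner products with $e_j$, we have $E\|\zeta\|^2\le s$. Since $\|H_{jk}e_j\|^2\ge t^2/(t^2+\|\zeta\|^2)$, Jensen's inequality proves the claim.

It follows that $Eg=bv$, where $b=\frac12(\alpha-\alpha')\sum_j\lambda_j\ge N/6$ for large $n$. Moreover, $g$ is the average of $K$ independent vectors, one for each batch, of norm at most $CN$. Thus $\|g-bv\|=O_p(N/\sqrt K)=o_p(N)$. For small $c$, the mean given by Lemma \ref{lem:con} satisfies
\[
\|\nu-bv\|\le b/4,\qquad\|\mu\|^2\le CN^2n/\Lambda^2\le Ln .
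\]
Independence of the batches also gives
\[
E\Bigl\|K^{-1}\sum_kH_{jk}\Bigr\|_F^2\le1+\frac{s^2}{n-N}+\frac sK\le\frac{Cn}{\Lambda^2}.
\]
Hence $\RA=O_p\{N+\delta^2N^2(N+n/\Lambda^2)\}=O_p(N)$.

If $|S|\le m/2$, Condition D for the enlarged matrix gives
\[
\|(I-P_{S\cup T})v\|\ge\|(I-P_{S\cup T})x_0\|/\|x_0\|\ge1/2,
\]
so $B(S)\ge b^2/16$. If $|S|>m/2$, then $V(S)\ge m/2$. Therefore $\RS\gtrsim N^2$, and $N/\Psi_n(L)=O_p(1)$. Since $N\asymp\sqrt L\Lambda$, part (i) is proved.

\medskip
\underline{Part (iii).} Normalize the columns to have unit length, which changes no candidate space. Let $k=\lfloor tn\rfloor$ for a small fixed $t>0$. By \eqref{eq:rip}, every set of at most $3k$ columns has Gram matrix within $\varrho$ of the identity, where $\varrho^2=C't\log(1/t)$ and $C'$ depends only on $\limsup p/n$. In this part, $F$ and $G$ refer to the first $k$ columns. Take $\mu=\sum_{j\le k}\theta_jx_j$ with $\theta=\one-F\one/2$. Then $\|\mu\|^2=k+O(\varrho^2k)\le n$.

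For $U\subset\{1,\ldots,k\}$, let $\bar U$ be its complement in this set, and put $\chi(U)=\one_U^\top F\one_{\bar U}$. If $|S|\le2k$ and $U=\{1,\ldots,k\}\setminus S$, then
\[
B(S)=\theta_U^\top G_{UU}\theta_U+O(\varrho^2k)=|U|-\chi(U)+O(\varrho^2k),\qquad V(S)\ge k-|U|.
\]
Larger models have variance at least $2k$. With $\chi^*=\max_U\chi(U)\ge0$, we obtain
\[
\RS\ge k-\chi^*-C\varrho^2k .
\]

Now put weight $1/2$ on a maximizer $U$ and on $\bar U$. Let $F'$ be $F$ with its two diagonal blocks for this partition set to zero. The two residual vectors sum to $\sum_{j\le k}(\theta-F'\one)_jx_j+O(\varrho^2\sqrt k)$. This vector has squared norm $k-4\chi^*+O(\varrho^2k)$. Also, $\|P_U+P_{\bar U}\|_F^2=k+O(\varrho^2k)$. Hence
\[
\RA\le k/2-\chi^*+C\varrho^2k,\qquad \RS-2\RA\ge\chi^*-C\varrho^2k .
\]

It remains to bound $\chi^*$ from below. If $z\in\{-1,1\}^k$ encodes $U$, then $4\chi(U)=\one^\top F\one-z^\top Fz$. The first term has mean zero and variance at most $2k^2/n$, so it is $o_p(k)$. For the second, we use the sequential rule of Aizenman et al.\ (1987). Choose $z_j$ opposite in sign to $\ip{y_{j-1}}{x_j}$, where $y_{j-1}=\sum_{i<j}z_ix_i$ and $z_1=1$. Then
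\[
z^\top Fz=-2\sum_{j=2}^k|\ip{y_{j-1}}{x_j}|,\qquad\|y_{j-1}\|^2\ge(j-1)/2 .
\]
By rotation invariance, the variables $\sqrt n\,|\ip{y_{j-1}}{x_j}|/\|y_{j-1}\|$ are independent and identically distributed. Their mean tends to $\sqrt{2/\pi}$ and their second moment is one. Therefore $\chi^*\ge c_4\sqrt t\,k$ with probability tending to one, for an absolute constant $c_4>0$. For small $t$ this is at least twice $C\varrho^2k$. Since $\RA\le k$, we get $\Psi_n(L)\ge2+c_4\sqrt t/2$. \qed

\subsection{Proof of the Results in Example 5.2}

Let $N\asymp n^{1/4}$ be a power of two. Put $q=N^2$, $p=N+q$, $W=T^c$ and $\rho=1/\log n$. Let $H$ be the $q\times N$ matrix formed by stacking $N$ copies of the Sylvester--Hadamard matrix of order $N$. Then $H^\top H=qI$, and each row of $H$ has at least $N/2$ positive entries. Choose a design with $F_{WT}=\rho H/N$, $F_{TT}=0$ and $F_{WW}=0$, so that $\|F\|=\rho$.

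Define $S_j$, $a_k$ and $\delta=(Nq)^{-1/2}$ as in Case 1. Lemma \ref{lem:con} gives $\|\mu\|^2\le CN^4$ and $\RA\le CN$. Every $a_k$ is at least $\rho/2$. As in \eqref{eq:nu},
\[
\nu=(I-P_T)X_Wa+O(N\rho^2+\sqrt N\rho),
\]
and the error is $o(N\rho)$. Thus $B(S)\gtrsim\rho^2N^2$ if $|S|\le q/2$, and $V(S)>q/2$ otherwise. Hence $\RS\gtrsim\rho^2N^2$. \qed

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Aizenman, M., Lebowitz, J.~L. and Ruelle, D. (1987). Some rigorous results on the Sherrington--Kirkpatrick spin glass model. {\it Communications in Mathematical Physics} 112, 3--20.

Akaike, H. (1973). Information theory and an extension of the maximum likelihood principle. In {\it Second International Symposium on Information Theory}, 267--281.

Bach, F. (2013). Learning with submodular functions: A convex optimization perspective. {\it Foundations and Trends in Machine Learning} 6, 145--373.

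Barbieri, M.~M. and Berger, J.~O. (2004). Optimal predictive model selection. {\it Annals of Statistics} 32, 870--897.

Cand\`es, E.~J. and Tao, T. (2005). Decoding by linear programming. {\it IEEE Transactions on Information Theory} 51, 4203--4215.

Cui, B. and Yang, Y. (2026). Non-nested least-squares model averaging: Oracle improvement and adaptive candidate model construction. arXiv:2611.40981.

Cui, G. and Yang, Y. (2026). Model selection and averaging: Signal strength, ordering, and oracle risks. arXiv:2611.29189.

Davidson, K.~R. and Szarek, S.~J. (2001). Local operator theory, random matrices and Banach spaces. In {\it Handbook of the Geometry of Banach Spaces}, Vol.~1, 317--366.

Donoho, D.~L. and Johnstone, I.~M. (1994). Ideal spatial adaptation by wavelet shrinkage. {\it Biometrika} 81, 425--455.

Hansen, B.~E. (2007). Least squares model averaging. {\it Econometrica} 75, 1175--1189.

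Mallows, C.~L. (1973). Some comments on $C_p$. {\it Technometrics} 15, 661--675.

Peng, J. (2023). Model averaging: A shrinkage perspective. arXiv:2309.14596.

Peng, J. (2025). Mallows-type model averaging: Non-asymptotic analysis and all-subset combination. arXiv:2505.02637.

Peng, J., Li, Y. and Yang, Y. (2023). On optimality of Mallows model averaging. arXiv:2309.13239.

Peng, J. and Yang, Y. (2022). On improvability of model selection by model averaging. {\it Journal of Econometrics} 229, 246--262.

Wan, A.~T.~K., Zhang, X. and Zou, G. (2010). Least squares model averaging by Mallows criterion. {\it Journal of Econometrics} 156, 277--283.

Xu, W. and Zhang, X. (2022). From model selection to model averaging: A comparison for nested linear models. arXiv:2202.11978.

\endgroup
\end{document}
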